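# Sharp cusp area bounds for once-punctured torus bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futer, Kalfagianni and Purcell proved that a hyperbolic once-punctured torus bundle with monodromy of length $s$ has maximal cusp area between $0.188s$ and $12.51s$. They conjectured the bounds $2\sqrt3\,s$ and $8s$. We prove the conjectured upper bound and disprove the conjectured lower bound. We identify the optimal lower constant as the infimum of $|\operatorname{tr}|^2$ over essential simple closed curves in the fibers of all such bundles, and show that it lies between $2.56$ and $2.83$. The main step is a sharp lower bound on the cusp shape.

## 1. Results

Let $M$ be a hyperbolic once-punctured torus bundle with monodromy
$$\varphi=\pm R^{a_1}L^{b_1}\cdots R^{a_s}L^{b_s},\qquad R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad a_i,b_i\ge1 .$$
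Let $\mathcal A$ be the area of the maximal cusp torus, and let $2\mu$ be the length of the fiber boundary on it. Write
$$\mathcal A=2\mu^2H .$$
Thus $H$ is the height of the cusp torus when the fiber boundary is rescaled to length 2. Let $\bar d$ be the stable translation length of $\varphi$ in the Farey graph.

**Previous results.** Futer, Kalfagianni and Purcell [FKP, Theorem 4.1 and Lemma 3.7] proved
$$0.1885\,s\approx\tfrac{16\sqrt3}{147}\,s\le \mathcal A<2\sqrt3\,\tfrac{v_8}{v_3}\,s\approx12.505\,s,\qquad \mu^2\ge2,$$
where $v_3,v_8$ are the volumes of the regular ideal tetrahedron and octahedron. They also showed that slopes transverse to the fibers have length at least $\frac{4\sqrt6}{147}s\approx0.067s$. The theorem of Futer and Schleimer [FS] on general fibered manifolds gives $\bar d/450<\mathcal A\le9\bar d$ here. These are the best previous bounds I know of.

In the remark after their Theorem 4.1, the authors of [FKP] conjecture that $\mathcal A/s$ is monotonic in the exponents, and hence that $2\sqrt3\,s\le\mathcal A<8s$.

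Put $\kappa=(1+\sqrt{17})/2=2.5615\ldots$, and let $\mu_*$ be the infimum of $\mu$ over all these bundles.

**Theorem.**

1. $\mathcal A<8s$ and $\mathcal A\le4\bar d$. Both constants are optimal.
2. $\mu^2\ge\kappa$.
3. $H>s/2$; equivalently, $\mathcal A>\mu^2s$. The constant $1/2$ is optimal.
4. $\inf_M\mathcal A/s=\mu_*^2\le2\sqrt2$.

In particular,
$$\boxed{\ \frac{1+\sqrt{17}}2\,s<\mathcal A<8s\ }$$
and every slope transverse to the fibers has length at least $\mu H>0.8s$.

Part 1 proves the upper half of the conjecture. Part 4 disproves the lower half, and with it the conjectured monotonicity. I do not determine $\mu_*$ exactly, but $\kappa$ is within 10% of the optimal constant $\mu_*^2$.

The proof replaces horoball packing by trace identities, in the framework of Jørgensen [J, ASWY] and Bowditch [B1, B2].

## 2. Traces and heights

Lift the holonomy of the fiber group to $SL_2(\mathbb C)$. Capital letters denote slopes on the fiber, that is, vertices of the Farey graph. The corresponding lowercase letters denote the traces of the simple closed curves of those slopes. These traces are nonzero. If $XYZ$ and $XYW$ are adjacent Farey triangles, then
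$$z+w=xy,\qquad zw=x^2+y^2. \tag{1}$$

We use two standard facts.

**(A)** ([J, ASWY]; see [LS, §§3–4].) Put the cusp at $\infty$, with the fiber boundary acting as translation by 2. The lifts ending at $\infty$ of the geodesic arc of slope $X$ are the vertical lines over a coset $P_X+\mathbb Z$. Each is reversed by a half-turn normalizing the fiber group, whose isometric sphere has radius $1/|x|$. For coherently ordered Farey triangles $(X,Y,Z)$, the corresponding pleated fiber meets the cusp in a periodic zigzag through $P_X,P_Y,P_Z$. Its successive side vectors are $z/(xy)$, $x/(yz)$, $y/(zx)$.

**(B)** ([La]; see also [G].) The tetrahedra between the pleated fibers of successive Farey triangles along the axis of $\varphi$ form a geometric triangulation of $M$. It is the canonical triangulation.

By (A), the arc of slope $X$ has length $2\log(t|x|)$ outside the cusp at height $t$. A shortest arc from the cusp to itself is a canonical edge. So the maximal cusp is at height $1/\min|x|$, and
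$$\mu=\min_X|x|, \tag{2}$$
the minimum being over all slopes.

A Farey edge is *crossed* if it meets the oriented axis of $\varphi$. It then has a left and a right endpoint. We call these endpoints *strip vertices*. The minimum (2) is attained at a strip vertex.

Let $X$ be a strip vertex. Number its neighbors $Y_j$, $j\in\mathbb Z$, consecutively, so that the crossed edges at $X$ are $XY_0,\dots,XY_n$ in order. Here $n=n(X)\ge0$. The vertices $Y_{-1},Y_{n+1}$ are strip vertices on the same side as $X$. By (1),
$$y_{j-1}+y_{j+1}=xy_j,\qquad y_{j-1}y_{j+1}=x^2+y_j^2. \tag{3}$$

A *pivot* is a strip vertex with $n\ge1$. The pivots form a sequence $(X_k)$ on alternating sides, with $\varphi X_k=X_{k+2s}$. The numbers $n(X_k)$ are the exponents of the monodromy word. At $X=X_k$ we have $Y_0=X_{k-1}$ and $Y_n=X_{k+1}$. If $n(X_{k+1})=1$ then $Y_{n+1}=X_{k+2}$, and similarly backwards.

**Lemma 1.** The orientation and the lift to $SL_2(\mathbb C)$ can be chosen so that every crossed edge $XY$, with $X$ on the left, satisfies
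$$\arg x>0>\arg y,\qquad \arg x-\arg y<\pi/2 .$$

*Proof.* Let $Z$ and $W$ be the vertices behind and ahead of $XY$, and put $\zeta=x/y$. Crossing the edge replaces the zigzag side $z/(xy)$ by the two sides $x/(yw)$ and $y/(xw)$. These three sides bound a cusp triangle. By (B), all such triangles are nondegenerate and have the same orientation. After complex conjugation if necessary, $\operatorname{Im}\zeta^2>0$ for every crossed edge.

The signs of any two traces of one triangle can be changed together. So we may put two consecutive ratios $\zeta$ in the first quadrant. By (1), three consecutive ratios satisfy one of
$$\zeta_-\zeta_+=\frac{\zeta^2}{1+\zeta^2},\qquad \zeta_-\zeta_+=1+\zeta^2,\qquad (\zeta_+/\zeta_-)^{\pm1}=\zeta+\zeta^{-1}.$$
For $\zeta$ in the first quadrant, the first two right sides have positive imaginary part, and the third has positive real part. Each ratio lies in the first or third quadrant, so by induction all lie in the first.

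Finally, (3) gives
$$(\operatorname{Im}x)\sum_{j=0}^n|y_j|^2=\operatorname{Im}(y_{-1}\bar y_0+y_{n+1}\bar y_n).$$
The right side is positive for left vertices and negative for right vertices. ∎

Put $h(X)=\operatorname{Im}P_X$. After rotating the plane by $\pi$ if necessary, (A) gives
$$h(Y_j)-h(X)=\operatorname{Im}\frac{y_{j+1}}{xy_j} \tag{4}$$
for left vertices $X$, and the same formula with conjugated traces for right vertices. In arguments at a single vertex we may therefore assume that it is on the left.

At a left pivot, $y_{n+1}$ lies in the first quadrant and $y_{n-1}$ in the fourth. Hence
$$h(X_{k+1})-h(X_k)=\operatorname{Im}\frac{y_{n+1}}{y_{n-1}+y_{n+1}}>0 .$$
The second generator of the cusp group carries $P_X+\mathbb Z$ to $P_{\varphi X}+\mathbb Z$, so
$$h(\varphi X)-h(X)=H .$$

For any Farey edge $XY$, the side vector $p=z/(xy)$ satisfies $p(1-p)=x^{-2}+y^{-2}$. Taking square roots with nonnegative real part, we get
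$$|h(X)-h(Y)|=|\operatorname{Im}p|=\operatorname{Re}\sqrt{x^{-2}+y^{-2}-\tfrac14}. \tag{5}$$

Call a vertex *small* if $|x|\le2$. Part (a) of the next lemma is a growth argument of Bowditch [B2].

**Lemma 2.** (a) Every crossed edge has a small endpoint.

(b) Suppose $n=n(X)\ge2$, and put $x_*=2\cos(\pi/n)$. Then $|x|<|y_j|$ for $0<j<n$, so $X$ is small. Moreover,
$$\operatorname{Re}x>x_*,\qquad \operatorname{Re}\big(x(x-x_*)\big)>0 .$$

*Proof.* (a) Suppose $|x|,|y|>2$. By (1), one of $z,w$, say $w$, has modulus greater than $\max(|x|,|y|)$. The next trace in that direction is $wx-y$ or $wy-x$, of modulus greater than $|w|$. Inductively the moduli increase strictly, contradicting periodicity.

(b) The number $y_{j-1}^{-1}+y_{j+1}^{-1}=(x/y_j+y_j/x)^{-1}$ has positive imaginary part. Since $\operatorname{Im}(x/y_j)>0$, this forces $|x|<|y_j|$. Next, (3) gives
$$(x-x_*)\sum_{j=1}^{n-1}y_j\sin\frac{j\pi}n=(y_0+y_n)\sin\frac\pi n .$$
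All of $y_0,\dots,y_n$ have arguments in $(\arg x-\pi/2,0)$. Thus $|\arg(x-x_*)|<\pi/2-\arg x$, which gives both inequalities. ∎

Every strip vertex that is not a pivot occurs as a $Y_j$ in (b). So the minimum (2) is attained at a pivot.

**Notation.** For a strip vertex $X$, write
$$f=|x|^2,\quad f_j=|y_j|^2,\quad K=|x-1|^2,\quad \xi=\operatorname{Re}\frac1x=\frac12-\frac{K-1}{2f}.$$
For $X$ on the left, write $x=2\cosh\ell$, where $\ell=a+i\beta/2$ with $a>0$ and $0<\beta<\pi$. Put $C=\cosh2a$ and $c=\cos\beta$, so that $f=2(C+c)$. Solving (3) gives $y_j=ix\sinh(j\ell+\tau)/\sinh\ell$ for some $\tau$. Hence there are real $\delta,\psi$ with
$$\frac{f_j}f=\frac{\cosh(2a(j+\delta))-\cos(\psi+j\beta)}{C-c}. \tag{6}$$

## 3. The upper bounds

In (5) we have
$$|\operatorname{Im}p|=|\operatorname{Im}(p(1-\bar p))|\le|p(1-p)|=|x^{-2}+y^{-2}|.$$
So every Farey edge satisfies
$$|h(X)-h(Y)|\le|x^{-2}+y^{-2}|\le2/\mu^2. \tag{7}$$
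The last inequality is strict for crossed edges, where $x^2/y^2\notin\mathbb R$.

Summing along $X_0,\dots,X_{2s}$ gives $H<4s/\mu^2$, that is, $\mathcal A<8s$. Summing along a Farey geodesic from $X$ to $\varphi^NX$ and letting $N\to\infty$ gives $\mathcal A\le4\bar d$.

## 4. Proof that $\mu^2\ge\kappa$

Choose a strip vertex with $f=\mu^2$, and suppose $f<\kappa$. Shifting and reversing the indices, assume $0\le\delta\le\frac12$ in (6). Put $G(r)=\cosh(2ar)-C+c$. Since $f_j\ge f$,
$$\cos(\psi+j\beta)\le G(j+\delta)\qquad(j\in\mathbb Z).$$
We have $G(r)\le G(1)=c$ for $|r|\le1$. The cases $j=0,-1$ therefore put $\psi$ in $[2\beta,2\pi-\beta]$ modulo $2\pi$. In particular $c\ge-\frac12$.

Set $p=\psi-2\beta$ and $q=2\pi-\beta-\psi$. These are nonnegative, with $p+q=2\pi-3\beta$. For $0\le\lambda\le\frac75$, the cases $j=-2,1$ give
$$\cos p+\lambda\cos q\le G(2-\delta)+\lambda G(1+\delta)\le G(2)+\lambda G(1). \tag{8}$$
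By convexity, the second inequality needs checking only at $\delta=\frac12$. There it follows from $G(\frac32)\le\frac7{12}G(1)+\frac5{12}G(2)$, which holds because $G$ is convex in $r^2$.

Since $1<C<\kappa/2-c$, we have $c<0.281$ and
$$G(2)=2C^2-C-1+c<1+c+2c^2-\sqrt{17}\,c. \tag{9}$$

Take $\lambda=\frac75$ if $c\le0$, and $\lambda=\frac23$ if $c>0$. We claim that
$$\lambda\sin(q+p/2)\ge\sin(p/2).$$
If $c\le0$, this is clear from $p+q\le\pi/2$.

If $c>0$, then $p+q<140^\circ$. Also (9) gives $\cos q\le G(\frac32)\le\frac12(G(1)+G(2))<\frac12$, so $q>60^\circ$. The ratio $\sin(q+p/2)/\sin(p/2)$ decreases in $p$. It is therefore at least its value at $p'=140^\circ-q<80^\circ$, which is
$$\sin40^\circ\cot(p'/2)+\cos40^\circ>2\cos40^\circ>\tfrac32 .$$
This proves the claim.

Multiplying the claim by $2\sin(p/2)$ gives
$$\cos p+\lambda\cos q\ge1+\lambda\cos(p+q)=1+\lambda(4c^3-3c).$$
With (8) and (9), this yields
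$$c\,\big(4\lambda c^2-2c+\sqrt{17}-1-4\lambda\big)<0 .$$
For $\lambda=\frac75$ and $-\frac12\le c\le0$, the bracket is at most $\sqrt{17}-4.2<0$. For $\lambda=\frac23$, it is at least $\sqrt{17}-\frac{11}3-\frac38>0$. Both cases are contradictions. ∎

From now on we use that every trace has modulus at least $\sqrt\kappa>1.6$.

## 5. Proof that $H>s/2$

### 5.1 A minimal path

Consider increasing sequences of small pivots in which every step is of one of two kinds:

- *short*: $X_k\to X_{k+1}$;
- *long*: $X_k\to X_{k+2}$, where $n(X_{k+1})=1$.

Every step is a Farey edge. By Lemma 2, pivots that are not small have $n=1$ and are never consecutive. So such a path joins any small pivot $V$ to $\varphi^NV$. Choose one that minimizes the sum of the moduli of its traces. We will show that, on average, short steps gain more than $\frac14$ in height and long steps more than $\frac12$.

Let $X$ be an interior vertex of the path, incident to $e\in\{0,1,2\}$ short steps. Shift the numbering of its neighbors so that its predecessor is $Y_0$ and its successor is $Y_m$. Then $m=n(X)+2-e$, and $f,f_0,f_m\le4$.

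We have $m\ge2$, since otherwise $X$ could be deleted. If $m=2$, then $(n,e)=(2,2)$ or $(1,1)$. In the second case we call $X$ a *kink*. In both cases
$$|x|\le|y_1|. \tag{10}$$
The first case is Lemma 2(b). For a kink, if (10) failed we could replace $X$ by the pivot $Y_1$.

For any four consecutive neighbors $Y_0,\dots,Y_3$ of $X$, put $\Sigma=y_1+y_2$ and $\Delta=y_2-y_1$. By (3), $y_0+y_3=(x-1)\Sigma$ and $y_3-y_0=(x+1)\Delta$. Since $|x+1|>|x-1|$, we get
$$K|\Sigma|^2+|x+1|^2|\Delta|^2=2(f_0+f_3),\qquad K(f_1+f_2)\le f_0+f_3. \tag{11}$$

### 5.2 Traces on the path

**Lemma 3.** Let $X$ be an interior vertex.

(a) If $m=2$, then $\xi>0.429$. If also $f\le3.2$, then $\xi>0.462$.

(b) If $m=3$, then $K\le\kappa-1$ and $\xi\ge1/\kappa>0.39$.

(c) If $m\ge4$, then $\xi\ge\frac12$.

*Proof.* (a) Put $v=x^{-2}$, $v_1=\operatorname{Re}v$ and $r=y_0/y_2$, so that $0.8\le|r|\le1.25$. By (3),
$$v(2+r+r^{-1})=(1+x^2/y_1^2)^{-1},$$
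which has real part at least $\frac12$ by (10). Since $\big||r|-|r|^{-1}\big|\le0.45$, Cauchy–Schwarz gives
$$\tfrac12\le2v_1+\sqrt{4v_1^2+0.45^2|v|^2}.$$
Thus $v_1\ge\frac18-0.102|v|^2$, and
$$2\xi^2=|v|+v_1\ge\frac1f+\frac18-\frac{0.102}{f^2}.$$
The right side decreases in $f$. Evaluate it at $f=4$ and $f=3.2$.

(b) By (11), $K\le4/\kappa=\kappa-1$. Hence $\xi\ge\frac12-\frac{\kappa-2}{2\kappa}=1/\kappa$.

(c) For $j=0$ or $j=m$ we have $|j+\delta|\ge2$. Then (6) gives $(C+c)(C^2-1)\le C-c$, that is, $C\le4/f$. Now
$$(\operatorname{Re}x)^2=(1+C)(1+c)=(1+C)(1+f/2-C),$$
which decreases in $C\ge1$. It is therefore at least $3+f/2-16/f^2$. This is at least $f^2/4$ on $[2.56,4]$, because the difference is concave and nonnegative at the endpoints. So $\xi=\operatorname{Re}x/f\ge\frac12$. ∎

Put $\hat\xi=\min(\xi,\frac12)$.

**Lemma 4.** If two kinks $X,Y$ are joined by a short step, then $\hat\xi_X+\hat\xi_Y>0.924$.

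*Proof.* By Lemma 3(a), we may assume $K_X,K_Y>1$ and $\max(f_X,f_Y)>3.2$. Thus $f_X+f_Y>5.76$.

Write $Z,X,Y,W$ for $X_{k-1},\dots,X_{k+2}$. The path contains $X_{k-2},X,Y,X_{k+3}$. The vertices $X_{k-2},Z,Y,W$ are consecutive neighbors of $X$, and $Z,X,W,X_{k+3}$ are consecutive neighbors of $Y$. By (11),
$$K_X(f_Z+f_Y)\le4+f_W,\qquad K_Y(f_X+f_W)\le4+f_Z .$$
Add these, and use $f_Z\ge f_X$ and $f_W\ge f_Y$ from (10):
$$(K_X+K_Y-2)(f_X+f_Y)\le8-f_X-f_Y .$$
So $K_X+K_Y-2<0.389$, and $\xi_X+\xi_Y>1-0.389/5.12>0.924$. ∎

### 5.3 The height gained at a vertex

Let $X$ be a path vertex whose two path neighbors are interior. Put
$$D=h(Y_m)-h(Y_0)>0,\qquad S=y_0^{-1}+y_m^{-1},\qquad \sigma=\operatorname{Re}S=\xi_{Y_0}+\xi_{Y_m}.$$
By Lemma 3, $\sigma>0.78$.

Let $U_j=\sinh(j\ell)/\sinh\ell$. By (3) and (4), $D=\operatorname{Im}T$, where
$$T=\frac{y_{m+1}}{xy_m}-\frac{y_1}{xy_0}=\frac{xU_m}{y_0y_m}=1-\frac1x\Big(\frac{y_{m-1}}{y_m}+\frac{y_1}{y_0}\Big).$$
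Substituting $U_my_1=U_{m-1}y_0+y_m$ and $U_my_{m-1}=U_{m-1}y_m+y_0$ gives
$$T^2+S^2=\omega T,\qquad\text{where}\quad \omega=1-2g,\quad g=\frac{U_{m-1}-1}{xU_m}. \tag{12}$$

**Lemma 5.**

(a) If $e=0$ and $\xi\ge\frac12$, then $D>\hat\xi_{Y_0}+\hat\xi_{Y_m}$.

(b) If $m=2$, or if $e\ge1$ and $\xi\ge\frac12$, then $D\ge\sqrt{\sigma^2-1/4}$.

(c) If $m=3$ and $\xi<\frac12$, then $D>\sigma+1-2\xi$.

*Proof of (a).* The ends of a long step lie on the same side. Up to conjugation, their reciprocal traces are $\xi_1+i\eta_1$ and $\xi_2+i\eta_2$ with $0<\eta_1\le\eta_2$. It suffices to show that the step gains more than $\epsilon=\min(\xi_1,\xi_2)$.

Let $Q$ be the radicand in (5). The inequality $\operatorname{Re}\sqrt Q>\epsilon$ is equivalent to
$$\operatorname{Re}Q+(\operatorname{Im}Q)^2/(4\epsilon^2)>\epsilon^2.$$
Since $\operatorname{Im}Q\ge2\epsilon(\eta_1+\eta_2)$, the left side is at least $\xi_1^2+\xi_2^2+2\eta_1\eta_2-\frac14$. This exceeds $\xi_2^2$, because smallness gives $\xi_1^2+\eta_1^2\ge\frac14$.

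*Proof of (b).* We first show that $|\omega|\le1$ and $\operatorname{Im}\omega\ge0$. If $m=2$, then $\omega=1$. Otherwise $n\ge2$ and $m\in\{n,n+1\}$. Computing residues in the variable $x$ gives
$$xg=\frac{\sinh((m-2)\ell/2)}{\sinh(m\ell/2)}=\sum_{0<k<m/2}\frac{\gamma_k}{x-r_k},$$
where $r_k=2\cos\frac{2\pi k}m<x_*$ and $\gamma_k=\frac4m\sin^2\frac{2\pi k}m>0$.

We have $\operatorname{Re}x=f\xi>1$. With Lemma 2(b), this gives
$$\operatorname{Re}\big(x(x-r_k)\big)>x_*-r_k,\qquad \operatorname{Im}\big(x(x-r_k)\big)>0 .$$
So $1/(x(x-r_k))$ lies in the lower half of the disk with diameter $[0,1/(x_*-r_k)]$. The sum $\sum\gamma_k/(x_*-r_k)$ equals $\cos(\pi/n)$ if $m=n$, and $1$ if $m=n+1$. Hence $g$ lies in the lower half of the disk with diameter $[0,1]$, as required.

For $w_1,w_2$ in the right half-plane, $\operatorname{Re}\sqrt{w_1w_2}\ge\sqrt{\operatorname{Re}w_1\operatorname{Re}w_2}$. Therefore (12) gives
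$$\big|D-\tfrac12\operatorname{Im}\omega\big|=\operatorname{Re}\sqrt{(S-\omega/2)(S+\omega/2)}\ge\sqrt{\sigma^2-\tfrac14}>\tfrac12 .$$
Since $D>0$ and $0\le\operatorname{Im}\omega\le1$, (b) follows.

*Proof of (c).* Write $x=u+it$. We have $1<K\le\kappa-1$, and
$$u=\tfrac12(f+1-K)\ge1,\qquad t^2=f-u^2\le K,\qquad |x+1|^2\ge5.56 .$$

*Step 1: $f<3.4$.* By (3), $(x-2)\Sigma^2-(x+2)\Delta^2=4x^2$. With (11), this gives
$$f\le4\max\big(|x-2|/K,\ |x+2|/|x+1|^2\big).$$
The second entry is less than $0.61<f/4$. So $f^2K^2\le16|x-2|^2=16(2K+2-f)$. If $f\ge3.4$, then $11.56K^2-32K+22.4\le0$. This is impossible, since the discriminant is negative.

*Step 2: bounds on $\Sigma$.* Write $\Sigma/x=A-iB$. By Lemma 1, $A,B>0$. Every complex number $w$ satisfies $2\operatorname{Re}w\le|1+w^2|$. So (3) gives
$$\operatorname{Re}(y_1/x)\le|y_0y_2|/(2f)\le|y_2|/f,$$
and likewise $\operatorname{Re}(y_2/x)\le|y_1|/f$. By (11),
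$$A\le\frac4{f\sqrt K}.$$
Next, $|\Sigma|^2+|\Delta|^2\ge10.24$ and $|\Sigma|^2+5.56|\Delta|^2\le16$. These give $8.97\le|\Sigma|^2\le16$. Hence $B^2\ge8.97/f-16/f^2\ge1$, and
$$u+2\le u+1+B\le f/2+1+4/\sqrt f<5 .$$

*Step 3: reduction to two real variables.* Here $g=1/(x^2+x)$ and $S/T=\Sigma g$. By (12),
$$D-\sigma=\operatorname{Im}(T-iS)=\operatorname{Im}\frac{\omega}{1+iS/T}=\operatorname{Im}\frac{x+1-2/x}{E_1+iE_2},$$
where $E_1=u+1+B$ and $E_2=t+A$. Since $1-2\xi=(K-1)/f$, we must show that
$$\Psi:=t(f+2)E_1-(fu+K-1)E_2-(K-1)(E_1^2+E_2^2)>0 .$$

Regard $t=\sqrt{f-(f+1-K)^2/4}$ as a function on the rectangle $\kappa\le f\le3.4$, $1\le K\le\kappa-1$. It is concave, nonincreasing in $f$, and increasing in $K$. Consequently both
$$F_1=t(f+2)-10(K-1),$$
$$F_2=t(3f+6-2K)-\frac{2f}{\sqrt K}-(K-1)\Big(3f+2+\frac8f\Big)-1.4$$
are concave in each variable separately. Their corner values are:

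| $(f,K)$ | $t$ | $F_1$ | $F_2$ |
|---|---|---|---|
| $(\kappa,1)$ | $0.9597\ldots$ | $>4$ | $>4.6$ |
| $(3.4,1)$ | $0.7141\ldots$ | $>3$ | $>1.9$ |
| $(\kappa,\kappa-1)$ | $1.2496\ldots$ | $>0.08$ | $>0.4$ |
| $(3.4,\kappa-1)$ | $1.1772\ldots$ | $>0.7$ | $>0.3$ |

So $F_1,F_2>0$ on the whole rectangle.

Since $F_1>0$, the expression $\Psi$ increases with $E_1$ for $E_1\le5$. We may therefore replace $E_1$ by $u+2$. Using $fu+K-1\le f^2/2$, the first two terms of $\Psi$ then sum to at least
$$t(3f+6-2K)-2f/\sqrt K.$$
Using $t\le\sqrt K$, we also have
$$E_1^2+E_2^2\le3f+6-2K+\frac8f+\frac{16}{f^2K}.$$
Finally, $(K-1)(4-2K)\le\frac12$ and $16(K-1)/(f^2K)<0.9$. Thus $\Psi\ge F_2>0$. ∎

### 5.4 Summation

Discard the three vertices at each end of the path. Define the *surplus* of each remaining vertex to be
$$D+2\hat\xi_X-\hat\xi_{Y_0}-\hat\xi_{Y_m}-(1-e/4).$$
The $\hat\xi$ terms telescope, and the path advances the pivot index by $2sN$. So the total surplus is
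$$2NH-sN+O(1). \tag{13}$$

Whenever Lemma 5(b) applies, $\sigma>0.78$ gives $D-\sigma>-0.182$. If a path neighbor is a kink, then $\sigma>0.819$ and $D-\sigma>-0.171$.

Let each non-kink give $0.075$ of its surplus to every kink joined to it by a short step. Let two kinks joined by a short step average their surpluses. We check that every vertex then has positive surplus. By Lemma 3(c), the following cases are exhaustive.

- **$m=3$, $\xi<\frac12$.** By Lemma 5(c), the initial surplus exceeds $e/4\ge0.075e$.
- **$m\ge3$, $\xi\ge\frac12$, $e=0$.** The surplus is positive by Lemma 5(a), and nothing is given away.
- **$m\ge3$, $\xi\ge\frac12$, $e\ge1$.** The initial surplus exceeds $e/4-0.182>0$. If anything is given away, the initial surplus exceeds $e/4-0.171>0.075e$.
- **$m=2$, $e=2$.** The initial surplus exceeds $0.858-0.182-0.5=0.176$, and at most $0.15$ is given away.
- **A kink whose short step joins it to a non-kink.** The initial surplus exceeds $0.858-0.182-0.75=-0.074$, and it receives $0.075$.
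- **Two kinks joined by a short step.** By Lemma 4, their average surplus exceeds $0.924-0.171-0.75>0$.

Each final surplus depends only on a bounded portion of the path. Modulo $\varphi$ there are finitely many such portions. So all final surpluses are at least some $\epsilon>0$ independent of $N$. The path has at least $sN$ steps, and (13) gives $2H-s\ge\epsilon s>0$. ∎

## 6. Optimality and counterexamples

**The upper bounds.** For $R^nL^n$, both pivot traces tend to 2 as $n\to\infty$, by Lemma 2(b). Thus $\mu\to2$, and $H\to1$ by (5). So $\mathcal A\to8$, while $s=1$ and $\bar d\le2$. This completes Part 1.

**The bound on $H$.** For $R^nL$ with $n\ge3$, the pivot $X$ with exponent $n$ is adjacent to $\varphi X$. By (7) and Lemma 2(b),
$$H(R^nL)\le\frac2{|x|^2}<\frac1{2\cos^2(\pi/n)}\longrightarrow\frac12. \tag{14}$$
This completes Part 3.

**The optimal lower constant.** We use Minsky's theorem [M, Theorem B] that a marked punctured-torus group depends continuously on its pair of end invariants. For a fiber group these invariants are the two fixed points of the monodromy.

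Suppose that a sequence of periodic words, each with a marked pivot $X_0$, agrees with a fixed periodic word on longer and longer intervals about $X_0$. Mark the fibers so that the corresponding Farey triangles coincide. The end invariants then converge. By Minsky's theorem and (5), both $|x_0|$ and $h(X_1)-h(X_0)$ converge to their values for the fixed word.

Fix a monodromy word $\Omega$ and $n\ge3$, and put
$$\Omega_N=\Omega^N(R^nL)^{N^2}.$$
Looking at the middle of the block $\Omega^N$, we get $\limsup\mu(\Omega_N)\le\mu(\Omega)$.

On the other hand, $H(\Omega_N)$ is a sum of $2s(\Omega_N)$ height increments, each less than 1 by (7). All but a vanishing proportion of them lie at least $N$ syllables inside the block $(R^nL)^{N^2}$. Hence $H(\Omega_N)/s(\Omega_N)\to H(R^nL)$. By (14),
$$\limsup_{N\to\infty}\frac{\mathcal A(\Omega_N)}{s(\Omega_N)}\le\frac{\mu(\Omega)^2}{\cos^2(\pi/n)}. \tag{15}$$
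Since $\Omega$ and $n$ are arbitrary, $\inf\mathcal A/s\le\mu_*^2$. Part 3 gives the reverse inequality.

It remains to bound $\mu_*$. Strip traces are periodic, since their squares are periodic and their real parts are positive. For $R^2L$, let $x,y,z$ be the traces of the strip vertices with $n=2,1,0$ respectively. By (3),
$$2y=xz,\qquad y^2=x^2+z^2,\qquad x+z=xy .$$
These give $x^2=2y/(y-1)$ and $y^2-3y+4=0$. So $|y|=2$, $|y-1|=\sqrt2$ and $|x|^2=2\sqrt2$. This completes Part 4, and the proof of the Theorem. ∎

For example, (15) shows that $(R^2L)^N(R^8L)^{N^2}$ has $\mathcal A<3.32s<2\sqrt3\,s$ for all large $N$.

## 7. Closed 3-braids

**Corollary.** If the closure $\mathcal L$ of the braid $(\sigma_1\sigma_2)^{3k}\sigma_1^{p_1}\sigma_2^{-q_1}\cdots\sigma_1^{p_s}\sigma_2^{-q_s}$, with all $p_i,q_i\ge1$, is hyperbolic, then
$$\operatorname{vol}(S^3\setminus\mathcal L)>4v_3s-24 .$$

The additive constant in [FKP, Theorem 5.6] is $276.6$.

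*Proof.* We follow the argument given there. Removing the braid axis gives a four-punctured sphere bundle of volume at least $4v_3s$ [G, Corollary B.2]. By the proof of [FKP, Theorem 4.7], transverse slopes on the maximal cusp of the axis have length at least $\sqrt2\,\mu H$, where $\mu$ and $H$ belong to the associated punctured torus bundle. This exceeds $\sqrt{\kappa/2}\,s$.

Filling a slope of length $l>2\pi$ multiplies volume by at least $(1-4\pi^2/l^2)^{3/2}$ [FKP2, Theorem 1.1]. So for $s\ge6$ the volume is at least $4v_3s(1-31/s^2)^{3/2}$. This exceeds $4v_3s-24$: evaluate directly for $s=6,7$, and use $(1-r)^{3/2}\ge1-\frac32r$ for $s\ge8$. For $s\le5$ the claimed bound is negative. ∎
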